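\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Na}{N_{\rm a}}
\newcommand{\NR}{N_{\rm R}}
\newcommand{\gt}{\gamma_{\rm t}}
\newcommand{\Gm}{\Gamma_{\rm m}}
\newcommand{\Sn}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\tO}{\widetilde O}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Atomic superheterodyne receiver beyond square-root scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sensitivity of an atomic superheterodyne receiver is known to scale as $\Na^{-1/2}$ with the atom number $\Na$, with a prefactor set by atomic motion. This work shows theoretically that the same four-level atoms, coherent lasers and homodyne detection allow the scaling $\Na^{-3/4}$. The probe crosses the vapor as slow light, and the microwave beat note is made to travel with it. In a weak-probe model that includes Doppler shifts, ballistic transit, absorption, photon shot noise and transit noise, the motional linewidth is then divided by the square root of the optical depth. The $\Na^{-3/4}$ law holds up to a factor $\sqrt{\ln\Na}$, which is absent when the two-photon Doppler shift is canceled. A matching lower bound shows that the exponent is optimal for this receiver. The law ends when the Rydberg lifetime becomes the limit. There, a ring resonator with 1\% loss brings the variance to within 5\% of a quantum bound that also holds for entangled atoms.
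\end{abstract}

\section{Introduction}

Rydberg atoms are used to measure radio-frequency electric fields in metrology and communication, because their dipole moments are large and their response can be read optically by electromagnetically induced transparency (EIT) \cite{sedlacek}. An attraction of these sensors is that sensitivity can be gained by adding atoms. How much is gained per added atom is therefore a basic question.

The atomic superheterodyne receiver (atomic superhet) reached 55~${\rm nV/cm/\sqrt{Hz}}$ in 2020 \cite{jing}. In 2021, Meyer et al.\ optimized ladder EIT numerically, representing transit by a relaxation rate \cite{meyer}. They found a scaling $\Na^{-1}$ only in thin samples, which are still far from the standard quantum limit (SQL). Thick samples scale as $\Na^{-1/2}$ and remain about 3.5~dB short of the SQL. They also found that high optical depth and strong driving remove the Doppler penalty. A cold-atom receiver later came within a factor of 2.6 of its SQL \cite{tu}. In 2026, the random number and velocities of the atoms in the beam were identified as a further $\Na^{-1/2}$ floor, called granularity noise \cite{liu}, and a transport theory of the noise of moving atoms was developed \cite{yuan}. The SQL remains the benchmark in recent receiver theory \cite{rosser}.

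Zhang et al.\ studied the scaling directly by changing the interaction length at fixed density \cite{zhang}. Their signal was proportional to $\Na$ and their atomic noise, dominated by transit at low frequencies, to $\sqrt{\Na}$. The ideal sensitivity was thus proportional to $\Na^{-1/2}$. This work varies the atom number in the same way and improves the exponent to $-3/4$, Eq.~(\ref{main}). It then shows that the exponent is optimal for the receiver, Eq.~(\ref{converse}), and that a ring resonator approaches the limit set by the Rydberg lifetime alone, Eqs.~(\ref{life}) and (\ref{ring}).

Several ingredients are established. Slow light and the narrowing of the EIT window with optical depth are reviewed in Ref.~\cite{rmp}, and the weak Doppler sensitivity of a collective EIT response was used for velocimetry in Ref.~\cite{kuan}. Velocity matching is borrowed from traveling-wave optical modulators. The exponent $3/4$ is known for nondemolition magnetometry at short times \cite{auzinsh} and for entangled probes under non-Markovian dephasing \cite{matsuzaki,chin}. The contribution here is to obtain it, with a converse, for a continuously operated receiver made of moving atoms and driven by classical light.

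\section{Receiver setup}\label{setup}

The probe drives $|1\rangle\to|2\rangle$, the coupling laser drives $|2\rangle\to|3\rangle$ with Rabi frequency $\Omega_{\rm c}$, and the local microwave (MW) field resonantly drives the Rydberg transition $|3\rangle\to|4\rangle$. The local field is strong enough that only one Autler--Townes component $|b\rangle$ matters. The probe is resonant with $|2\rangle$, and the coupling laser connects $|2\rangle$ resonantly to $|b\rangle$ with strength $G=\Omega_{\rm c}/(2\sqrt2)$. A weak signal MW of Rabi frequency $\Omega_{\rm s}$, offset from the local field by the read-out frequency $f=\omega/2\pi$, shifts $|b\rangle$ by
\begin{equation}
\Delta(z,t)=\tfrac12\Omega_{\rm s}\cos(qz-\omega t+\varphi).\label{shift}
\end{equation}
Both MW fields are traveling waves. The quantity $q$ is the difference of their wave vectors along the probe axis $z$, and it is set by tilting the local field. We use retarded time, which only shifts $q$ by $\omega/c$.

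The probe occupies one Gaussian mode $u(\boldsymbol\rho)=e^{-\rho^2/w^2}$ of area $A=\pi w^2/2$, much narrower than the MW wavelength. The coupling beam is wider than the probe and is taken as uniform. This choice is essential, because it lets an atom return its Rydberg excitation to the light as it leaves the probe. The atoms form a Poisson gas of density $n_{\rm a}$ and fly on straight lines, with Maxwell velocities of variance $v_T^2$ per component. For an interaction length $l\gg w$, the atom number is $\Na=n_{\rm a}Al$. Axial motion enters through Doppler shifts, and the axial displacement during a transit is neglected.

To first order in the probe, the amplitudes of each atom and the probe envelope $a$ obey the usual equations \cite{rmp}
\begin{align}
\dot c_2&=-(\gamma+ik_{\rm p}v_z)c_2+ig\,u(\boldsymbol\rho(t))\,a+iGc_b,\nonumber\\
\dot c_b&=-(\Gamma/2+ikv_z+i\Delta)c_b+iGc_2,\label{eom}\\
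\partial_z a&=ig\sum_j u(\boldsymbol\rho_j)\,c_{2,j}\,\delta(z-z_j).\nonumber
\end{align}
Here $|a|^2$ is the photon flux, $g$ is the atom--probe coupling, $2\gamma$ is the decay rate of $|2\rangle$, and $\Gamma\le\gamma$ is the loss rate of either Rydberg state. The wave numbers $k_{\rm p}$ and $k$ give the one-photon and residual two-photon Doppler shifts. No transit rate is inserted, since transit is already contained in $u(\boldsymbol\rho(t))$. Fluctuations of the gas about its mean are kept to first order. All results below refer to this model.

With $\Phi$ the probe flux entering the vapor, we define
\begin{equation}
d=\frac{2g^2\Na}{\gamma},\quad
\tau=\frac{g^2\Na}{G^2},\quad
p=\frac{g^2\Phi}{G^2}=\frac{\Phi\tau}{\Na},\quad
\gt=\frac{\sqrt2\,v_T}{w},\quad
\sigma^2=\gt^2+k^2v_T^2.\label{defs}
\end{equation}
These are the optical depth for atoms at rest, the slow-light delay, the dark-state Rydberg fraction on axis at the entrance, the transit rate and the squared motional linewidth. We increase $\Na$ through $l$, so $d\propto\Na$. The fraction $p\ll1$ is held fixed, so the Rydberg density does not grow with $\Na$. The delay is chosen through $G$.

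The phase quadrature $2\im a$ of the output is measured by homodyne detection. The probe either passes once, or circulates in a ring that is resonant with the carrier. The ring has a coupler of amplitude reflectivity $r$, a vacuum round-trip time $t_0$, and a passive power transmission $e^{-\epsilon}$ between the cell and the coupler. A single pass corresponds to $r=\epsilon=0$.

\section{Theoretical results and discussions}

We define the sensitivity by $\Sn^2=T\,{\rm Var}\,\hat\Omega_{\rm s}$ for a long averaging time $T$. The field sensitivity is $\hbar\Sn/\mu$, where $\mu$ is the MW dipole moment. After one pass, the signal produces a sinusoid of amplitude $\kappa_0\Omega_{\rm s}$ in $2\im a$, where $\kappa_0$ is the conversion gain. For given trajectories, Eq.~(\ref{eom}) is linear and passive, so the output is coherent light and its shot noise has two-sided spectral density 1. The randomness of the trajectories adds a transit noise density $\xi$. A ring multiplies both the signal and the transit noise amplitudes by a factor $\cR$. The amplitude of a sinusoid in noise of density $S$ is estimated with variance $2S/T$, so the measurement equation is
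\begin{equation}
\Sn^2=\frac{2\,(|\cR|^{-2}+\xi)}{\kappa_0^2},\label{meas}
\end{equation}
with $\cR=1$ for a single pass. We first find how the probe propagates, then $\xi$, and then $\kappa_0$.

Decompose $u$ into plane waves $e^{i\mathbf K\cdot\boldsymbol\rho}$. A moving atom sees each of them shifted by $X=\mathbf K\cdot\mathbf v$. For a probe component $e^{-i\nu t}$ and $\Delta=0$, Eq.~(\ref{eom}) gives $c_2=iga\,\cG_\nu$ and $c_b=-(g/G)a\,h_\nu$, where
\begin{equation}
\cG_\nu=\frac{y_\nu}{G^2+y_\nu Y_\nu},\qquad
h_\nu=\frac{G^2}{G^2+y_\nu Y_\nu},\qquad
\begin{aligned}
y_\nu&=\Gamma/2-i(\nu-X-kv_z),\\
Y_\nu&=\gamma-i(\nu-X-k_{\rm p}v_z).
\end{aligned}
\end{equation}
Since $1/\cG=Y+G^2/y$ has real part at least $\gamma$, and $h=1-Y\cG$, we have for all parameters
\begin{equation}
\re\cG\ge\gamma|\cG|^2,\qquad |\cG|\le1/\gamma,\qquad |h|\le1+|Y|/\gamma.\label{basic}
\end{equation}
Projecting on the probe mode, one pass multiplies the component by $e^{-\Lambda_\nu}$, with
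\begin{equation}
\Lambda_\nu=g^2\Na\av{\cG_\nu}=\tau\av{y_\nu h_\nu},\qquad x_\nu\equiv2\re\Lambda_\nu.
\end{equation}
The average is over $\mathbf v$, and over $\mathbf K$ with weight proportional to $e^{-K^2w^2/2}$. The variable $X$ is independent of $v_z$ and has characteristic function $(1+v_T^2t^2/w^2)^{-1}$. It therefore has variance $\gt^2$ and the density
\begin{equation}
\varrho(X)=\frac{e^{-\sqrt2|X|/\gt}}{\sqrt2\,\gt}.\label{laplace}
\end{equation}
The symmetry $\mathbf v\to-\mathbf v$ gives $\Lambda_{-\nu}=\Lambda_\nu^*$. The carrier thus stays real, $a_0(z)=\sqrt\Phi\,e^{-x_0z/2l}$, and the two quadratures propagate separately.

The receiver will be operated in the regime
\begin{equation}
d\gg1,\qquad \tau\le\sqrt d/\sigma,\qquad \omega=O(\ln d),\label{regime}
\end{equation}
where $G^{-2}=2\tau/(\gamma d)=O(d^{-1/2})$. We write $\tO$ for a bound that holds up to a constant and a fixed power of $\ln d$, uniformly in $\Gamma$ and $p$. Iterating $h=1-yYh/G^2$ gives the exact expansion
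\begin{equation}
\Lambda_\nu=\tau\av{y}-\frac{\tau}{G^2}\av{y^2Y}+\frac{\tau}{G^4}\av{y^3Y^2h}.
\end{equation}
By Eq.~(\ref{basic}), the last average is bounded by a polynomial in $|\nu|$. Also, $\re\av{y^2Y}=-\gamma(\sigma^2+\nu^2)+\tO(\Gamma)$. Hence, for $\nu=0$ and $\nu=\pm\omega$,
\begin{equation}
x_\nu=\Big[\Gamma\tau+\frac{4(\sigma^2+\nu^2)\tau^2}{d}\Big]\big[1+\tO(d^{-1/2})\big],\qquad
\im\Lambda_\nu=-\tau\big[\nu+\tO(d^{-1/2})\big].\label{loss}
\end{equation}
Motion causes a loss $4\sigma^2\tau^2/d$, instead of the loss of order $\sigma\tau$ that a relaxation rate would cause. The excitation is handed from departing to arriving atoms, so it can remain in the vapor about $\sqrt d$ times longer than the motional coherence time $1/\sigma$.

The transit noise is a sum of pulses, one from each passing atom. Consider an atom at $z$ with transverse speed $v$ and impact parameter $\rho_0$, for which $u(t)=e^{-(\rho_0^2+v^2t^2)/w^2}$. It adds the pulse $-g^2a_0(z)F(t)$ to the probe. Here $F$ is $u(t)$ multiplied by the result of passing $u(t)$ through the filter $\cG_\nu$, taken at $X=0$. The Fourier transform of $F$ is a convolution of two Gaussians weighted by $\cG_\nu$. Completing the square gives
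\begin{equation}
\widehat F(\omega)=U\,\mathbb E\,\cG_\nu,\qquad
U=\sqrt{\frac\pi2}\,\frac wv\,e^{-2\rho_0^2/w^2-\omega^2w^2/8v^2},
\end{equation}
where $\mathbb E$ averages over a Gaussian $\nu$ of mean $\omega/2$ and variance $v^2/w^2$. Only $\im F$ enters the phase quadrature. Because $\cG_{-\nu}(v_z)^*=\cG_\nu(-v_z)$, its transform is $U\,\mathbb ED$, with
\begin{equation}
D=\frac{\cG_\nu(v_z)-\cG_\nu(-v_z)}{2i}=\frac{kv_z}{G^2}+\frac{D'}{G^4}.
\end{equation}
The second form follows from $\cG=y/G^2-y^2Yh/G^4$, and $|D'|$ is bounded by a polynomial in $|\nu|$ and $|v_z|$.

Atoms pass at the rate $n_{\rm a}v$ per unit length and unit impact parameter. Campbell's theorem for Poisson pulse trains then gives
\begin{equation}
\xi=4g^4\Phi\,n_{\rm a}l\,J_2\,\Big\langle v\!\int\! d\rho_0\,U^2|\mathbb ED|^2\Big\rangle,\qquad
J_2=\int_0^1e^{-x_0\zeta-x_\omega(1-\zeta)}d\zeta\le1.
\end{equation}
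The weight in this average can be integrated exactly:
\begin{equation}
\Big\langle v\!\int\! d\rho_0\,U^2\Big\rangle
=\frac{\pi^{3/2}w^3}{4v_T^2}\int_0^\infty e^{-v^2/2v_T^2-\omega^2w^2/4v^2}dv
=\frac{\pi A}{2\gt}\,e^{-\omega/\gt}.
\end{equation}
Differentiating the integral with respect to $v_T^{-2}$ shows that the even moments of $v$ under this weight are polynomials in $\omega$. Minkowski's inequality now yields
\begin{equation}
\xi=\frac{2\pi p\tau}{\gt}\,J_2\,e^{-\omega/\gt}\big[\,|k|v_T+\tO(G^{-2})\big]^2.\label{xi}
\end{equation}
The fall of transit noise with frequency was seen in Ref.~\cite{zhang}; see also Refs.~\cite{mitsui,yuan}. Here the fall is exponential, so a slowly increasing read-out frequency is enough. We choose
\begin{equation}
\omega=\gt\ln d\quad(k\ne0),\qquad \omega>0\ \text{fixed}\quad(k=0).\label{choice}
\end{equation}
In both cases $\xi=\tO(d^{-1/2})$, and the transit noise drops below the shot noise.

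The conversion gain follows from Eq.~(\ref{eom}) at first order in $\Delta$. The positive-frequency part $\Delta_+=\frac14\Omega_{\rm s}e^{i(qz+\varphi)}$ acts on the carrier amplitude $c_b=-(g/G)a_0h_0$ and produces $c_2=-(g/G^2)\Delta_+a_0h_0h_\omega$. The upper sideband therefore obeys
\begin{equation}
l\,\partial_za_+=-\Lambda_\omega a_+-i\tau M\Delta_+a_0,\qquad M=\av{h_0h_\omega},
\end{equation}
and the lower sideband is $a_-=-a_+^*$. The signal lies entirely in the phase quadrature, with amplitude $4|a_+(l)|$. Thus
\begin{equation}
\kappa_0^2=\Phi\tau^2|M|^2J^2=p\Na\,\tau|M|^2J^2,\qquad
J=\Big|\int_0^1e^{(iql-x_0/2)\zeta-\Lambda_\omega(1-\zeta)}d\zeta\Big|.\label{gain}
\end{equation}
This is valid for all parameters, and $M=1+\tO(d^{-1/2})$ in the regime (\ref{regime}).

These formulas show why the conventional single-pass geometry gives square-root scaling when $k\neq0$. Since $J^2\le J_2$, transit noise contributes at least $4\pi k^2v_T^2e^{-\omega/\gt}/(\gt\Na)$ to $\Sn^2$ at leading order. It can be escaped only by raising $\omega$. But for $q=0$ we have $J\le\min(1,2/|\im\Lambda_\omega|)$, and shot noise then gives $\Sn^2\gtrsim\omega/(p\Na)$. The way out is to tilt the local field so that
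\begin{equation}
ql=-\im\Lambda_\omega\simeq\omega\tau.\label{match}
\end{equation}
The beat note now moves at the group velocity of the probe, and the integrand of $J$ has constant phase. Jensen's inequality gives $J^2\ge e^{-(x_0+x_\omega)/2}$.

We can now obtain the scaling law. Put $\Gm=2\sqrt{(2\sigma^2+\omega^2)/d}$ and choose $\tau=1/(\Gamma+\Gm)$, which satisfies (\ref{regime}). With $s=\Gamma\tau\in[0,1]$, Eq.~(\ref{loss}) gives
\[
\tfrac12(x_0+x_\omega)=s+\tfrac12(1-s)^2+\tO(d^{-1/2})=\tfrac12(1+s^2)+\tO(d^{-1/2}).
\]
By convexity, $e^{(1+s^2)/2}\le se+(1-s)\sqrt e$. Inserting this in Eqs.~(\ref{meas}) and (\ref{gain}), a single pass with the settings (\ref{choice}) and (\ref{match}) achieves
\begin{equation}
\boxed{\;\Sn^2\le\frac{2}{p\Na}\left[e\,\Gamma+2\sqrt e\,\sqrt{\frac{2\sigma^2+\omega^2}{d}}\,\right]\big[1+\tO(d^{-1/2})\big].\;}\label{main}
\end{equation}
Motion dominates up to $d\sim(\sigma/\Gamma)^2$. In this range $\Sn=O(\Na^{-3/4}\sqrt{\ln\Na})$, and for $k=0$ it is $O(\Na^{-3/4})$. Apart from logarithms, the delay and both laser powers grow as $\sqrt{\Na}$, while the required $q$ decreases as $\Na^{-1/2}$.

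No other setting of this receiver gives a better exponent. To show this, we drop the restrictions (\ref{regime}) and allow any $G$, $\omega$, $q$, $r$ and $t_0$. Summing over round trips gives
\begin{equation}
\cR=\frac{\sqrt{1-r^2}\,e^{-\epsilon/2}}{1-r\,e^{-\epsilon/2-\Lambda_\omega+i\omega t_0}},\qquad
|\cR|^2\le\frac{1}{e^\epsilon-e^{-x_\omega}}.\label{R}
\end{equation}
Equality holds when the sideband is resonant and $r=e^{-(\epsilon+x_\omega)/2}$. Hence $|\cR|^2\le R_0$, where $R_0=1$ for a single pass and $R_0=1/(e^\epsilon-1)$ for a ring of fixed loss $\epsilon>0$. Let $x=\max(x_0,x_\omega)$. Then $J\le\min(1,2/x)$, so $xJ^2\le2$. Equation~(\ref{basic}) gives $x\le d$ and $g^2\Na\av{|\cG_\nu|^2}\le x/2\gamma$ for $\nu=0,\omega$. We bound $M$ in two ways.

The first bound covers long delays. Subtracting $\cG_0$ from $\cG_\omega$ gives the identity $h_0h_\omega/G^2=\cG_0\cG_\omega+i(\cG_\omega-\cG_0)/\omega$, so
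\begin{equation}
\tau M=g^2\Na\av{\cG_0\cG_\omega}+i(\Lambda_\omega-\Lambda_0)/\omega.
\end{equation}
The first term has modulus at most $x/2\gamma\le\sqrt{xd}/2\gamma$. For the second, note that $\cG_\omega(X)=\cG_0(X-\omega)$. Changing the frequency is thus the same as replacing $\varrho(X)$ by $\varrho_\omega(X)=\varrho(X+\omega)$. We factor $\varrho_\omega-\varrho$ into the difference and the sum of square roots. From Eq.~(\ref{laplace}), $\|\sqrt{\varrho_\omega}-\sqrt\varrho\|_2\le\omega\|(\sqrt\varrho)'\|_2=\omega/(\sqrt2\gt)$. The Cauchy--Schwarz inequality gives
\[
|\Lambda_\omega-\Lambda_0|\le\frac{g^2\Na\,\omega}{\sqrt2\,\gt}\sqrt{2\av{|\cG_0|^2}+2\av{|\cG_\omega|^2}}\le\frac{\omega\sqrt{xd}}{\sqrt2\,\gt}.
\]
Therefore $\tau|M|\le t_*\sqrt{xd}$, with $t_*=1/(\sqrt2\gt)+1/(2\gamma)$. Since $\xi\ge0$, Eqs.~(\ref{meas}) and (\ref{gain}) imply
\begin{equation}
\Sn^{-2}\le R_0\,p\Na\,t_*^2d/\tau.\label{long}
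\end{equation}

The second bound covers short delays. If $|y|\ge G$, then $|h|=G^2|\cG|/|y|\le G|\cG|$. If $|y|<G$, then $|Y|\le G+|Y-y|$, and we use $h=1-Y\cG$. In either case $|h|\le B+G|\cG|$, where $B=1+|Y-y|/\gamma$ does not depend on $\omega$ or $G$. It follows that $\tau\av{|h_\omega|^2}\le2\tau\av{B^2}+x/\gamma$. Also, $\av{|h_0|^2}\le B_0\equiv\av{(1+|Y_0|/\gamma)^2}$. Using $|M|^2\le\av{|h_0|^2}\av{|h_\omega|^2}$, we find
\begin{equation}
\Sn^{-2}\le R_0\,p\Na\,B_0\big(\av{B^2}\tau+1/\gamma\big).\label{short}
\end{equation}
Apply Eq.~(\ref{long}) when $\tau\ge t_*\sqrt d$ and Eq.~(\ref{short}) otherwise, and note that $1/\gamma\le2t_*$. For every setting with $d\ge1$,
\begin{equation}
\Sn^2\ge\frac{1}{R_0B_0(\av{B^2}+2)\,t_*}\,\frac{1}{p\Na\sqrt d}.\label{converse}
\end{equation}
The first factor is independent of $\Na$, so the exponent $-3/4$ is optimal.

The term $\Gamma$ in Eq.~(\ref{main}) reflects a limit that is not specific to EIT. We use a known inequality for the quantum Fisher information $F_Q$ under Markovian noise \cite{dd,zhou,wan}. If the jump operators are $L_m$ and $\partial H/\partial\Omega_{\rm s}=\sum_m\lambda_mL_m^\dagger L_m$ with real $\lambda_m$, then
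\begin{equation}
\dot F_Q\le4\sum_m\lambda_m^2\av{L_m^\dagger L_m}\label{qfi}
\end{equation}
for any state, ancillas and control. In brief, let $Z$ be the symmetric logarithmic derivative and $C_m=[L_m,Z]$. Then $\dot F_Q=-\sum_m(4\lambda_m\im\av{L_m^\dagger C_m}+\av{C_m^\dagger C_m})$, and completing the square gives Eq.~(\ref{qfi}).

Suppose that Rydberg loss erases the state of the atom, so that both dressed states jump to a common level at the rate $\Gamma$. The signal shifts them by $\pm\Delta$, so $\lambda_m=\pm\cos(qz_j-\omega t+\varphi)/2\Gamma$ for atom $j$. Let $\NR$ be the time-averaged number of Rydberg atoms, which is independent of $\varphi$ as $\Omega_{\rm s}\to0$. Averaging Eq.~(\ref{qfi}) over $\varphi$ gives $F_Q\le T\NR/2\Gamma$. By the Cram\'er--Rao bound, any receiver that senses the shift (\ref{shift}) equally well at all phases obeys
\begin{equation}
\Sn^2\ge2\Gamma/\NR,\label{life}
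\end{equation}
even if its atoms are entangled. For a receiver that also uses the MW quadrature orthogonal to the local field, the same argument gives half this value.

A ring approaches Eq.~(\ref{life}) although the atoms are moving. Optical cavities have been used with the atomic superhet before \cite{liang}, and impedance matching is known to be optimal for passive linear sensors \cite{blinova}. Fix $\Gamma>0$ and $\theta=\Gamma\tau$, and let $d\to\infty$. Take $\omega$ at the first ring resonance above $\gt\ln d$. By Eq.~(\ref{loss}) it lies within $O(1)$ of that value. Impose Eq.~(\ref{match}) and choose $r$ to give equality in Eq.~(\ref{R}). Then $x_0,x_\omega\to\theta$, $J^2\to e^{-\theta}$, $M\to1$ and $\xi\to0$. Integrating $|c_b|^2$ over the gas gives $\NR=p\Na\av{|h_0|^2}(1-e^{-x_0})/x_0$. Therefore
\begin{equation}
\lim_{d\to\infty}\frac{\Sn^2}{2\Gamma/\NR}=\frac{(e^\epsilon-e^{-\theta})(e^\theta-1)}{\theta^2}
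=1+\tfrac14(6\epsilon)^{2/3}+O(\epsilon),\label{ring}
\end{equation}
where the last form uses $\theta=(6\epsilon)^{1/3}$. For $\epsilon=0.01$ and $\theta=0.4$ the ratio is 1.044, or 0.19~dB. Neither the temperature nor the beam radius appears in this limit.

The size of the gain can be judged against Ref.~\cite{meyer}. For the sinusoidal shift (\ref{shift}), the SQL of that work reads $\Sn^2=8e(2\gt+\Gamma)/\Na$, if its transit rate is identified with $\gt$. Take its Doppler-free example, $\gt=2\pi\times100$~kHz and $\Gamma=2\pi\times1$~kHz, with $p=0.01$ and $\omega\ll\gt$. The leading term of Eq.~(\ref{main}) lies 4.7~dB below this SQL at $d=10^4$, and 9.1~dB below it as $d\to\infty$. The best ladder-EIT sensitivity reported there lies 3.5~dB above it. There is no contradiction, because that benchmark treats transit as irreversible. In general, passing it requires $\Gamma+\Gm\lesssim p\gt$. Likewise, the granularity floor of Ref.~\cite{liu} does not resolve the read-out frequency, and Eq.~(\ref{xi}) shows how it is avoided.

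Several non-ideal factors limit the use of these results. The first is the required coupling strength, since the expansion (\ref{loss}) needs $G^2\gg|yY|$ for typical atoms. In the room-temperature cesium ladder of Ref.~\cite{zhang}, $|k|v_T\approx2\pi\times0.11$~GHz, which is far beyond the coupling Rabi frequency used there. Cold atoms are more favorable. For rubidium at 200~$\mu$K, $\sigma\approx2\pi\times110$~kHz. With $d=10^3$, $w=0.5$~mm, $f=2$~kHz and $\Gamma=2\pi\times1$~kHz, one finds $\Gm\approx2\pi\times10$~kHz at $\Omega_{\rm c}\approx2\pi\times11$~MHz, and $\xi$ is negligible. The second factor is geometry. A sharp-edged probe or a buffer gas would spoil the exponential in Eq.~(\ref{xi}), and the MW standing waves seen in Ref.~\cite{zhang} must be suppressed. The third is that $\Sn$ describes intrinsic noise only. Blackbody and vacuum MW fluctuations \cite{santamaria}, laser noise and the back-action of the atoms on the MW field are not included.

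The last factor is the linear model itself. Treating the density fluctuations to first order is self-consistent. Integrating the leading term of Eq.~(\ref{xi}) over frequency gives a probe phase variance of at most $k^2v_T^2\tau^2/2\Na$. For the delay used in Eq.~(\ref{main}) this is at most $d/16\Na$, which is small and independent of $l$. Saturation corrections are expected to be of relative order $p$, but we have not bounded them rigorously.

\section{Conclusions}

This work has derived the signal, noise and sensitivity of a velocity-matched atomic superhet in the weak-probe regime. At a fixed Rydberg fraction, the motion-limited sensitivity scales as $\Na^{-3/4}$ instead of $\Na^{-1/2}$, up to a factor $\sqrt{\ln\Na}$ that is absent for Doppler-free excitation. No choice of coupling strength, read-out frequency, MW angle or lossy resonator improves the exponent. At larger atom numbers the Rydberg lifetime sets the limit, and a low-loss ring approaches the corresponding quantum bound with classical light. These are theoretical predictions. They can be tested by varying the interaction length while the powers of both lasers are raised as its square root.

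\section*{Declarations}
\begin{itemize}
\item Availability of data and materials: No experiments or simulations were performed. All numerical values are evaluations of the formulas in the text.
\end{itemize}

\end{document}
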